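\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CalF}{\mathcal{F}}
\newcommand{\CalK}{\mathcal{K}}
\newcommand{\CalL}{\mathcal{L}}
\newcommand{\CalO}{\mathcal{O}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\re}{\mathrm{Re}\,}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Forest bases with diagonal monodromy]
{Forest bases for twisted cohomology with monodromy around the diagonals}
\author{Claude}
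\date{Autonomous unpublished manuscript}

\begin{abstract}
Henderson found bases of differential forms, indexed by forests, for the
cohomology of the space of $n$ distinct nonzero complex numbers with
coefficients in rank-one local systems of finite monodromy which extend
across the diagonals. We construct such bases for a much larger class of
local systems, allowing arbitrary monodromy around the coordinate
hyperplanes together with nontrivial monodromy around any set of diagonals.
We decompose the cohomology into representations of the symmetry group
induced from one-dimensional characters. For every rank-one local system
the forests give a lower bound on the Betti numbers. We prove that no
description by integrality conditions can be exact for all of them. Finally,
we show that for symmetric weights Henderson's cohomology module has a
linear free resolution, and we compute its ranks.
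\end{abstract}
\maketitle

\section{Introduction}
Let $n$ be a positive integer, write $[n]=\{1,\dots,n\}$, and consider the
hyperplane complement
\[ T(1,n):=\{(z_1,\dots,z_n)\in(\C^\times)^n\mid z_i\neq z_j
\text{ for }i\neq j\}. \]
The algebra $\Omega^\bullet$ of regular differential forms on $T(1,n)$
contains the Orlik-Solomon algebra $A^\bullet$, generated by
$\omega_i:=d\log z_i$ and $\omega_{i,j}=\omega_{j,i}:=d\log(z_i-z_j)$.
Every rank-one complex local system on $T(1,n)$ is isomorphic to the sheaf
$\CalL_\omega$ of solutions of $df+f\omega=0$ for some
\[ \omega=\sum_i a_i\omega_i+\sum_{i<j}a_{i,j}\omega_{i,j}, \]
whose complex coefficients matter only modulo $\Z$. The cohomology
$H^\bullet(\omega):=H^\bullet(T(1,n),\CalL_\omega)$ is that of the complex
$(\Omega^\bullet,d+\ell_\omega)$, where $\ell_\omega$ is left multiplication
by $\omega$. For $I,J\subseteq[n]$ put
\[ \delta(I):=\sum_{i,j\in I,\ i<j}a_{i,j},\qquad
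\sigma(J):=\delta(J)+\sum_{i\in J}a_i. \]
The monodromy along the orbits of scalar multiplication shows that
$H^\bullet(\omega)=0$ unless $\sigma([n])\in\Z$. The basic tool in the
remaining case is due to Esnault, Schechtman and Viehweg \cite{esv} and
Schechtman, Terao and Varchenko \cite{stv}.

\begin{theorem}\label{esvthm}
If $\sigma([n])=0$ and none of the numbers $\delta(I)$, $\sigma(J)$ is a
positive integer, then $(A^\bullet,\ell_\omega)$ is a subcomplex of
$(\Omega^\bullet,d+\ell_\omega)$ with the same cohomology.
\end{theorem}

Many local systems have no representative $\omega$ satisfying this
hypothesis. Henderson \cite{hen} dealt with those for which all $a_i$ are
rational and all $a_{i,j}$ are zero. His answer uses \textbf{rectified
forests}. These are rooted forests on $[n]$ in which the labels increase
along every path towards a root, each root being marked either open or
closed. The \textbf{degree} of such a forest is its number of edges plus its
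number of closed roots. Henderson attached an explicit form to each rectified
forest whose trees $T$ all satisfy $\sum_{i\in T}a_i\in\Z$, and proved that
these forms give a basis of $H^\bullet(\omega)$ \cite[Theorem 4.5]{hen}. His
proof passes to a finite cover which is again a hyperplane complement. This
is where he needs both of his hypotheses.

Here we allow complex $a_i$ and nonzero $a_{i,j}$. The \textbf{clusters} of
$\omega$ are the connected components of the graph on $[n]$ whose edges are
the pairs with $a_{i,j}\notin\Z$. A subset $B\subseteq[n]$ is
\textbf{balanced} if it is a union of clusters and $\sigma(B)\in\Z$. A set
partition or a forest is balanced if all its blocks or trees are. A pair
$\{i,j\}$ is \textbf{critical} if there are subsets $I,J,J'$ with
\[ i,j\in I,\quad J\cap\{i,j\}=\{i\},\quad J'\cap\{i,j\}=\{j\},\quad
\delta(I),\sigma(J),\sigma(J')\in\Z. \]
We call $\omega$ \textbf{tame} if each cluster is connected by the
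non-critical pairs which it contains. All these notions depend only on
$\CalL_\omega$. Each of the following conditions implies tameness.
\begin{itemize}
\item[(A)] $\delta(I)\notin\Z$ whenever $I$ contains a pair with
$a_{i,j}\notin\Z$.
\item[(B)] $\sigma(J)\notin\Z$ whenever $J$ is not a union of clusters.
\end{itemize}
Condition (A) puts no restriction on the $a_i$. It holds, for instance, when
every $a_{i,j}$ is zero or has positive imaginary part, and when the
$a_{i,j}$ are nonnegative reals with sum less than $1$. Condition (B) can be
met with any prescribed $a_{i,j}$.

Our main result (Theorem \ref{mainthm} and Corollary \ref{poincarecor}) is
that \emph{for every tame $\omega$, the cohomology $H^\bullet(\omega)$ has a
basis of explicit forms indexed by the balanced rectified forests}. Its
Poincar\'e polynomial is therefore
\begin{equation}\label{poincareeqn}
P_\omega(t):=\sum_{\pi\text{ balanced}}\ \prod_{B\in\pi}
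(|B|-1)!\,t^{|B|-1}(1+t),
\end{equation}
where $\pi$ runs over set partitions of $[n]$. We also determine the action
of the stabilizer of $\omega$ in $S_n$ (Theorem \ref{repthm}), and write the
cohomology as a sum of representations induced from one-dimensional
characters (Corollary \ref{indcor}). This was done for equal $a_i$ and zero
$a_{i,j}$ in \cite[Corollary 4.16]{hen}.

One would like to drop tameness altogether. Half of this is possible:
$P_\omega(t)$ bounds the Poincar\'e polynomial from below, coefficient by
coefficient, for \emph{every} $\omega$. The other half is false. Condition
(A) is the weakest condition on the $a_{i,j}$ under which equality holds for
all $a_i$ and all subsets of the points (Proposition \ref{sharpprop}).
Moreover, for each $n\geq5$ there are two local systems of finite monodromy
for which exactly the same sums $\delta(I)$, $\sigma(J)$ are integers, but
whose Betti numbers differ (Theorem \ref{counterthm}). So no rule which
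selects forests by such integrality conditions can work in general. We do not
determine the cohomology of all non-tame local systems; these include the
difficult ones arising from the Milnor fibre of the braid arrangement.

The proof rests on an extension of Theorem \ref{esvthm}, in which $A^\bullet$
is replaced by one of Henderson's cohomology modules (Theorem
\ref{comparisonthm}). Henderson asked for a projective resolution of these
modules. In Section 6 we show that when all $a_i$ are equal the minimal
resolution is linear, and we find its ranks.

For generic weights, bases of logarithmic forms go back to Aomoto
\cite{aomoto}, and to Falk and Terao \cite{ft} for general arrangements.
Criteria for the cohomology of a projectivized complement to be concentrated
in the top degree are given by Cohen, Dimca and Orlik \cite{cdo} and Xie
\cite{xie}. When there is only one cluster, our theorem is close to a
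combination of Theorem \ref{esvthm} with Aomoto's basis. When all $a_{i,j}$
vanish, the Betti numbers for complex $a_i$ can also be found by
deletion and restriction \cite{cohen}, as is indicated in \cite{hen}; the
elliptic analogue, for generic weights, is due to Levin and Varchenko
\cite{lv}. The new cases lie between these extremes. There the cohomology
spreads over many degrees, and neither Theorem \ref{esvthm} nor \cite{hen}
need apply (Example \ref{fiveex}).

\section{Twisted logarithmic forms indexed by forests}
Throughout this section $c=(c_1,\dots,c_n)$ is a real vector. We write
$c(J)=\sum_{i\in J}c_i$ and $\lambda_c=\sum_ic_i\omega_i$, and we assume
that $c([n])\in\Z$. A set partition is \textbf{$c$-integral} if $c(B)\in\Z$
for all its blocks $B$.

Let $F$ be a rectified forest. We write $\pi(F)$ for the partition of $[n]$
into the trees of $F$, and $i\to j$ if $j$ follows $i$ on the path to the
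root. Let $F_i$ be the set of vertices whose path to the root contains $i$,
so that $i\in F_i$. Let $\CalF_c$ be the set of rectified forests for which
$\pi(F)$ is $c$-integral.

\begin{definition}
For $F\in\CalF_c$, put $x_i=z_i/z_j$ if $i\to j$, and $x_i=z_i$ if $i$ is a
root. Define $\gamma(F):=\gamma_1\wedge\dots\wedge\gamma_n$, where
\[ \gamma_i:=x_i^{-\lceil c(F_i)\rceil}\cdot
\begin{cases}
1&\text{if $i$ is an open root,}\\
\omega_i&\text{if $i$ is a closed root,}\\
\omega_{i,j}-\omega_j=dx_i/(x_i-1)&\text{if $i\to j$.}
\end{cases} \]
Let $M_c^\bullet\subset\Omega^\bullet$ be the span of these forms, and
$M_{c,\pi}$ the span of those with $\pi(F)=\pi$.
\end{definition}

For rational $c$ these are, up to scalars, the forms of
\cite[Section 4]{hen}, except that we use $\omega_{i,j}-\omega_j$ where
$\omega_{i,j}$ is used there. Since $z_k=\prod_{i:\,k\in F_i}x_i$, we have
\begin{equation}\label{zceqn}
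\prod_iz_i^{c_i}=\prod_ix_i^{c(F_i)}
\end{equation}
for suitable local branches. For a non-root $i$ we shall use the number
\[ e_i:=c(F_i)-\lceil c(F_i)\rceil+1\in(0,1]. \]

\begin{lemma}\label{keylemma}
Let $F\in\CalF_c$.
\begin{enumerate}
\item $(d+\ell_{\lambda_c})\gamma(F)=0$.
\item If $i\neq j$ lie in the tree of $F$ with root $r$, then
\[ \omega_i\wedge\gamma(F)=\omega_{i,j}\wedge\gamma(F)
=\omega_r\wedge\gamma(F). \]
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{zceqn}, $\prod z_i^{c_i}\gamma(F)$ is a product of constants and
of $1$-forms in a single variable $x_i$. Hence it is closed, which is (1).
The functions $z_i/z_r$ and $(z_i-z_j)/z_r$ depend only on the $x_k$ for
non-roots $k$, and $\gamma(F)$ is divisible by each such $dx_k$. This
gives (2).
\end{proof}

Let $\pi$ be a $c$-integral partition, with blocks $B_1,\dots,B_k$ numbered
in increasing order of their largest elements. For $t>0$, let $\phi_t$
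multiply $z_i$ by $t^{k-j}$ for $i\in B_j$. Put $m=\sum_j(k-j)c(B_j)$, and
define
\[ \spe_\pi(\gamma):=\lim_{t\to0}t^m\phi_t^*\gamma \]
whenever this limit exists pointwise. Let $m_\pi(i)$ be the largest element
of the block containing $i$, and put $h(\pi):=\sum_im_\pi(i)$.

\begin{lemma}\label{splemma}
The map $\spe_\pi$ is defined on $M_c^\bullet$. For $F\in\CalF_c$,
\[ \spe_\pi\gamma(F)=\begin{cases}
\gamma(F)&\text{if }\pi=\pi(F),\\
0&\text{if }\pi\neq\pi(F)\text{ and }h(\pi)\leq h(\pi(F)).
\end{cases} \]
The forms $\gamma(F)$, $F\in\CalF_c$, are linearly independent.
\end{lemma}
\begin{proof}
Write $\phi_t^*x_i=t^{v_i}x_i$. By \eqref{zceqn}, $m=\sum_iv_ic(F_i)$, so
$t^m\phi_t^*\gamma(F)$ is the product of the forms
$t^{v_ic(F_i)}\phi_t^*\gamma_i$. For a root $i$ this form is $\gamma_i$. For
$i\to j$ it is
\[ t^{v_ie_i}\frac{x_i-1}{t^{v_i}x_i-1}\,\gamma_i. \]
As $0<e_i\leq1$, this tends to zero if $v_i>0$, equals $\gamma_i$ if
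$v_i=0$, and has a finite limit if $v_i<0$. Thus $\spe_\pi\gamma(F)$ exists,
and it equals $\gamma(F)$ when $\pi=\pi(F)$.

Suppose that $\spe_\pi\gamma(F)\neq0$. Then $m_\pi(i)\geq m_\pi(j)$ for
every edge $i\to j$. If $r$ is the root of the tree containing $i$, it
follows that
\[ m_\pi(i)\geq m_\pi(r)\geq r=m_{\pi(F)}(i). \]
Since the function $m_\pi$ determines $\pi$, either $\pi=\pi(F)$ or
$h(\pi)>h(\pi(F))$. This proves the formula.

Given a linear relation among the $\gamma(F)$, apply $\spe_\pi$ for a
partition $\pi$ occurring in it with $h(\pi)$ minimal. We obtain a relation
in which all forests have $\pi(F)=\pi$. For $i$ in the block with largest
element $r$, substitute $z_i=y_r(1+tu_i)$, where $u_r=0$, and let $t\to0$.
Up to sign and a common monomial in the $y_r$, the form $\gamma(F)$ tends to
\[ \bigwedge_{i\to j}d\log(u_i-u_j)\wedge
\bigwedge_{r\text{ closed}}d\log y_r. \]
These are distinct members of the standard basis of an Orlik-Solomon algebra
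(see \cite[Theorem 3.43]{ot}), so the relation is trivial.
\end{proof}

Let $\overline T$ be the compactification of $T(1,n)$ obtained by blowing up
the dense edges in $\mathbb P^n$, as in \cite{stv}. Its boundary $D$ is a
normal crossing divisor with the following components: $D_I$ for $|I|\geq2$,
lying over the locus where the $z_i$ with $i\in I$ are equal; $E_J$ for
$J\neq\emptyset$, lying over the locus where the $z_i$ with $i\in J$ vanish;
and the hyperplane at infinity $E_\infty$. The residues of $\omega$ along
them are $\delta(I)$, $\sigma(J)$ and $-\sigma([n])$ respectively. Put
\[ \CalK_c^p:=\Omega^p_{\overline T}(\log D)\otimes
\CalO\Bigl(\sum_J\lfloor c(J)\rfloor E_J-c([n])E_\infty\Bigr). \]
The operator $d+\ell_\omega$ makes $\CalK_c^\bullet$ the de Rham complex of a
logarithmic connection on a line bundle, with residues
\begin{equation}\label{reseqn}
\delta(I),\qquad\sigma(J)-\lfloor c(J)\rfloor,\qquad c([n])-\sigma([n]).
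\end{equation}
We need two standard facts about such connections. If no residue is a
positive integer, then the hypercohomology of the complex maps isomorphically
to $H^\bullet(\omega)$ (\cite[II.6.10]{deligne}; see also \cite{esv}). If the
monodromy is finite and all residues lie in $[0,1)$, then the spectral
sequence from the groups $H^q(\overline T,\CalK_c^p)$ to the hypercohomology
degenerates at $E_1$ (\cite[Theorem 3.2]{ev}).

\begin{proposition}\label{sectionsprop}
We have $H^0(\overline T,\CalK_c^p)=M_c^p$, and
$H^q(\overline T,\CalK_c^p)=0$ for $q>0$. In particular, $M_c^\bullet$ is an
$A^\bullet$-submodule of $\Omega^\bullet$, and its formation commutes with
permuting the coordinates.
\end{proposition}
\begin{proof}
The sheaves, the set $\CalF_c$ and the forms $\gamma(F)$ depend only on the
floors and ceilings of the numbers $c(J)$. Prescribing these amounts to
imposing rational linear equations and strict inequalities. So we may assume
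that $c$ is rational.

Let $\nu$ be the order of vanishing along a component of $D$, and put
$\nu(c):=\sum c_i\nu(z_i)=\sum c(F_i)\nu(x_i)$. The multiplicity of this
component in the twisting divisor is $\lfloor\nu(c)\rfloor$. To see that
$\gamma(F)$ is a section of $\CalK_c^\bullet$, it therefore suffices to write
it as $f$ times a product of logarithmic differentials, with
$\nu(f)+\nu(c)\geq0$. We do this factor by factor. A root contributes $0$ to
$\nu(f)+\nu(c)$. For an edge, write
\[ \frac{dx_i}{x_i-1}=\begin{cases}
d\log(x_i-1)&\text{if }\nu(x_i)\leq0,\\[2pt]
\dfrac{x_i}{x_i-1}\,d\log x_i&\text{if }\nu(x_i)>0.
\end{cases} \]
The contribution is $(e_i-1)\nu(x_i)$ in the first case and $e_i\nu(x_i)$ in
the second. Both are nonnegative.

By Lemma \ref{splemma} we now have $|\CalF_c|$ independent global sections.
On the other hand, both of the facts above apply to $\omega=\lambda_c$, and
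they give
\[ \sum_{p,q}\dim H^q(\overline T,\CalK_c^p)=\dim H^\bullet(\lambda_c). \]
The right-hand side equals $|\CalF_c|$ by \cite[Corollary 4.6]{hen}. Hence
there are no other sections and no higher cohomology.
\end{proof}

Say that $\omega$ is \textbf{$c$-nonresonant} if $\sigma([n])=c([n])$ and
none of the numbers $\delta(I)$, $\sigma(J)-\lfloor c(J)\rfloor$ is a
positive integer.

\begin{theorem}\label{comparisonthm}
If $\omega$ is $c$-nonresonant, then the inclusion of
$(M_c^\bullet,\ell_{\omega-\lambda_c})$ in $(\Omega^\bullet,d+\ell_\omega)$
is a quasi-isomorphism.
\end{theorem}
\begin{proof}
None of the residues \eqref{reseqn} is a positive integer, so the
hypercohomology of $\CalK_c^\bullet$ is $H^\bullet(\omega)$. By Proposition
\ref{sectionsprop}, it is the cohomology of $(M_c^\bullet,d+\ell_\omega)$. By
Lemma \ref{keylemma}(1), the differential of this complex is
$\ell_{\omega-\lambda_c}$.
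\end{proof}

The case $c=0$ is Theorem \ref{esvthm}. In the case $\omega=\lambda_c$ the
differential is zero, and we recover Henderson's setting.

\section{Cohomology of $T(1,n)$ with coefficients in a tame local system}
In this section we assume that $\sigma([n])\in\Z$. Otherwise there is no
cohomology and there are no balanced forests. Given $\omega$, define $c$ by
\begin{equation}\label{ceqn}
c_i:=\re\sigma(K)/|K|,\quad\text{where $K$ is the cluster containing $i$.}
\end{equation}

\begin{definition}
We call $\omega$ \textbf{normalized} if:
\begin{itemize}
\item[(N1)] $a_{i,j}=0$ whenever $i$ and $j$ lie in different clusters;
\item[(N2)] no $\delta(I)$ is a positive integer;
\item[(N3)] $\sigma(J)-\lfloor c(J)\rfloor$ is not a nonnegative integer,
whenever $J$ is not a union of clusters.
\end{itemize}
\end{definition}

Under (N1), $\sigma$ is additive on disjoint unions of clusters, and
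$c(J)=\re\sigma(J)$ for each such union $J$. The real part of
$\sigma(J)-\lfloor c(J)\rfloor$ then lies in $[0,1)$. So a normalized form is
$c$-nonresonant. If all $a_{i,j}$ vanish, $\omega$ is automatically
normalized.

The next lemma uses large integer shifts, as in the comparison of
nonresonance conditions in \cite{cdo}.

\begin{lemma}\label{normlemma}
If $\omega$ is tame, then $\omega+\Z\{\omega_i,\omega_{i,j}\}$ contains a
normalized form.
\end{lemma}
\begin{proof}
First shift the $a_{i,j}$ so that $-1<\re a_{i,j}\leq0$. This secures (N1)
and (N2). For each non-critical pair $\{i,j\}$ within a cluster, at least one
of the sets $I,J,J'$ in the definition of a critical pair fails to exist.
Choose one which fails to exist, and define $\eta_{\{i,j\}}$ accordingly to
be
\[ 2\omega_{i,j}-\omega_i-\omega_j,\qquad
2\omega_i-\omega_j-\omega_{i,j},\qquad\text{or}\qquad
2\omega_j-\omega_i-\omega_{i,j}. \]
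Adding $\eta_{\{i,j\}}$ to $\omega$ increases no integral $\delta(I)$. It
leaves $\sigma(J)$ unchanged unless $J$ separates $i$ from $j$, and it lowers
each integral $\sigma(J)$ by $1$ if $J$ does separate them. In particular it
preserves (N1), (N2) and $c$. By tameness, every $J$ which is not a union of
clusters separates one of our pairs. So adding $N\sum\eta_{\{i,j\}}$, for a
large integer $N$, secures (N3) as well.
\end{proof}

If $\omega'=\omega+d\log u$, where $u$ is a Laurent monomial in the $z_i$ and
the $z_i-z_j$, then multiplication by $u$ is an isomorphism from
$(\Omega^\bullet,d+\ell_{\omega'})$ to $(\Omega^\bullet,d+\ell_\omega)$.
Thus the following theorem provides an explicit basis for every tame
$\omega$.

\begin{theorem}\label{mainthm}
Let $\omega$ be normalized, and define $c$ by \eqref{ceqn}.
\begin{enumerate}
\item Every balanced rectified forest $F$ lies in $\CalF_c$ and satisfies
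$(d+\ell_\omega)\gamma(F)=0$.
\item The classes of the $\gamma(F)$, for the balanced rectified forests $F$
of degree $p$, form a basis of $H^p(T(1,n),\CalL_\omega)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\eta=\omega-\lambda_c$. A balanced set $B$ has $c(B)=\sigma(B)\in\Z$, so
balanced forests lie in $\CalF_c$. If $F$ is balanced, then by (N1) no term
of $\eta$ joins two trees of $F$. Lemma \ref{keylemma}(2) therefore gives
\[ \eta\wedge\gamma(F)=\sum_{B\in\pi(F)}(\sigma(B)-c(B))\,
\omega_{\max B}\wedge\gamma(F)=0. \]
This proves (1). Let $N^\bullet$ be the sum of the $M_{c,\pi}$ for balanced
$\pi$. It is a subcomplex of $(M_c^\bullet,\ell_\eta)$ with zero
differential. By Theorem \ref{comparisonthm} and Lemma \ref{splemma}, part
(2) will follow if $M_c^\bullet/N^\bullet$ is exact.

Define $\Fil^h:=\bigoplus_{h(\pi)\geq h}M_{c,\pi}$. Lemma \ref{splemma} shows
that $\Fil^h$ is the intersection of the kernels of the maps $\spe_\pi$ with
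$h(\pi)<h$. It also shows that the component in $M_{c,\pi}$ of an element
$\gamma\in\Fil^{h(\pi)}$ is $\spe_\pi\gamma$. Now
\[ \spe_\pi(\eta\wedge\gamma)=\eta_\pi\wedge\spe_\pi\gamma,\qquad
\text{where }\eta_\pi:=\lim_{t\to0}\phi_t^*\eta. \]
The form $\eta_\pi$ is obtained from $\eta$ by replacing $\omega_{i,j}$ with
$\omega_j$ whenever $i$ lies in an earlier block than $j$. It follows that
the $\Fil^h$ are subcomplexes, and that the associated graded complex is
$\bigoplus_\pi(M_{c,\pi},\ell_{\eta_\pi})$. It remains to prove that each
summand with $\pi$ not balanced is exact.

Let $\pi$ have blocks $B_1,\dots,B_k$, with largest elements
$r_1<\dots<r_k$, and put $J_j=B_1\cup\dots\cup B_j$. By Lemma
\ref{keylemma}(2), $\eta_\pi$ acts on $M_{c,\pi}$ as
$\sum_j\kappa_j\omega_{r_j}$, where
\[ \kappa_1+\dots+\kappa_j=\sigma(J_j)-c(J_j)\qquad(1\leq j\leq k). \]
The space $M_{c,\pi}$ is a free module over the exterior algebra on
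$\omega_{r_1},\dots,\omega_{r_k}$, with basis given by the forests whose
roots are all open. So the summand is exact unless every $\kappa_j$ is zero.
If every $\kappa_j$ is zero, then $\sigma(J_j)=c(J_j)\in\Z$ for all $j$. By
(N3), each $J_j$ is then a union of clusters. Hence each
$B_j=J_j\setminus J_{j-1}$ is balanced.
\end{proof}

\begin{corollary}\label{poincarecor}
For every $\omega$, the dimension of $H^p(T(1,n),\CalL_\omega)$ is at least
the coefficient of $t^p$ in $P_\omega(t)$. If $\omega$ is tame, equality
holds for all $p$.
\end{corollary}
\begin{proof}
A set $B$ carries $(|B|-1)!$ rectified trees, each with two markings of its
root. So the tame case follows from Lemma \ref{normlemma} and Theorem
\ref{mainthm}. In general, assume (N1) and consider
\begin{equation}\label{deformeqn}
\omega(u):=\omega+u\sum(2\omega_{i,j}-\omega_i-\omega_j),
\end{equation}
where the sum runs over all pairs $i<j$ within a cluster. For all but
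countably many $u\in\C$, this form satisfies (A) and has the same clusters
and balanced sets as $\omega$. The groups $H^p(\omega(u))$ are computed by a
finite cellular cochain complex whose differential is continuous in $u$.
Their dimensions are therefore upper semicontinuous in $u$, and the
inequality follows.
\end{proof}

\begin{example}\label{fiveex}
Take $n=5$ and
\[ \omega=\tfrac72\omega_{1,2}-2\omega_1-2\omega_2
-\tfrac12(\omega_3+\omega_4+\omega_5). \]
The clusters are $\{1,2\},\{3\},\{4\},\{5\}$, each with $\sigma=-\frac12$,
and $\omega$ is normalized. The Poincar\'e polynomial is
\[ 6t^3(1+t)^2+24t^4(1+t)=6t^3+36t^4+30t^5. \]
A basis of $H^3(\omega)$ is given by the six forms
\[ z_kz_m\,(\omega_{1,j}-\omega_j)\wedge(\omega_{2,k}-\omega_k)\wedge
(\omega_{l,m}-\omega_m), \]
where $\{k,l,m\}=\{3,4,5\}$, $l<m$ and $j\in\{2,k\}$.

No integer shift of $\omega$ satisfies the hypothesis of Theorem
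\ref{esvthm}. Indeed, for such a shift the $a_{i,j}$ between different
clusters would be nonpositive, and so would $\sigma(J)$ and
$\sigma([5]\setminus J)$ for each union $J$ of two clusters. Since
$\sigma([5])=0$, all these numbers would vanish. This would force
$\sigma(K)=0$ for every cluster $K$, whereas $\sigma(K)\in\frac12+\Z$.
\end{example}

\section{Representations of the symmetry group}
Assume that $\omega$ satisfies (N1) and $\sigma([n])\in\Z$, and let $G$ be
its stabilizer in $S_n$. We do not require $\omega$ to be normalized. Taking
all coefficients with real part in $[0,1)$ ensures (N1), and makes $G$ the
full stabilizer of the isomorphism class of $\CalL_\omega$.

For a set partition $\tau$ of $[n]$ with $|\tau|$ blocks, let
$A_\tau\subset A^{n-|\tau|}$ be the span of the products
$\bigwedge_{i\to j}\omega_{i,j}$ over the forests $F$ with $\pi(F)=\tau$.
These are the Brieskorn summands of the Orlik-Solomon algebra of the braid
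arrangement. Let $Y_\tau$ be the set of $z\in(S^1)^n$ such that $z_i=z_j$ for
$i,j$ in the same block of $\tau$, and $z_i\neq z_j$ for distinct $i,j$ in
the same cluster. By (N1), $\CalL_\omega$ extends to a neighbourhood of
$Y_\tau$. Define a graded representation of $G$ by
\[ R^\bullet(\omega):=\bigoplus_\tau A_\tau\otimes
H_c^\bullet(Y_\tau,\CalL_\omega). \]

\begin{theorem}\label{repthm}
If $\omega$ is tame, then $H^\bullet(\omega)\cong R^\bullet(\omega)$ as
graded representations of $G$.
\end{theorem}
\begin{proof}
For a balanced set $B$, let $\omega|_B$ be the sum of the terms of $\omega$
involving only indices in $B$. It is a tame form on the corresponding space
$T(1,B)$. Let $\Lambda$ be an exterior algebra on one generator of degree
$1$, with trivial group action. We first show that both sides are built in
the same way out of pieces indexed by balanced sets.

For a given $\tau$, let $\pi$ be the finest partition into unions of clusters
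which is coarser than $\tau$. Then $Y_\tau$, $\CalL_\omega$ and $A_\tau$
factor over the blocks of $\pi$. Suppose that $\pi$ has just one block $B$,
and write $z_i=\exp(2\pi\sqrt{-1}\,\theta_i)$. A component of $Y_\tau$ is
described by inequalities $m_{i,j}<\theta_i-\theta_j<m_{i,j}+1$ along a
connected graph on the blocks of $\tau$. It is therefore the product of an
orbit of the diagonal circle with an open polytope of dimension $|\tau|-1$.
Its compactly supported cohomology vanishes unless $\sigma(B)\in\Z$, in which
case it is one-dimensional in each of the degrees $|\tau|-1$ and $|\tau|$.
Consequently
\begin{equation}\label{shapeeqn}
R^\bullet(\omega)\cong\bigoplus_{\pi\text{ balanced}}\
\bigotimes_{B\in\pi}(R_B\otimes\Lambda),
\end{equation}
where $R_B$ is concentrated in degree $|B|-1$ and depends naturally on
$\omega|_B$. The tensor products are graded, with the usual signs.

On the other side, filter $H^\bullet(\omega)$ by letting the $k$th term be
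the sum of the images of the product maps
$\bigotimes_{B\in\pi}H^\bullet(\omega|_B)\to H^\bullet(\omega)$, over
balanced $\pi$ with at least $k$ blocks. This filtration is $G$-stable. It is
unaffected by passing to a normalized form, since the function $u$ involved
factors over the clusters. A normalized form restricts to a normalized form
on each balanced set, and $\gamma(F)$ is, up to sign, the product of the
forms of its trees. By Theorem \ref{mainthm}, the $k$th term therefore has as
a basis the balanced forests with at least $k$ trees. In particular, the
quotient of $H^\bullet(\omega|_B)$ by its second term has a basis of trees.
By Lemma \ref{keylemma}(2), multiplication by the invariant form
$|B|^{-1}\sum_{i\in B}\omega_i$ closes the root of such a tree. So this
quotient is $H_B\otimes\Lambda$, with $H_B$ concentrated in degree $|B|-1$.
Hence $H^\bullet(\omega)$ also has the form \eqref{shapeeqn}, with $H_B$ in
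place of $R_B$.

We prove by induction on $n$ that $H_{[n]}\cong R_{[n]}$. The isomorphisms
$H_B\cong R_B$ for proper balanced $B$ can be chosen compatibly with $G$, by
choosing them on orbit representatives. So the graded characters of
$H^\bullet(\omega)$ and $R^\bullet(\omega)$ differ by
$([H_{[n]}]-[R_{[n]}])\,t^{n-1}(1+t)$. As $\sigma([n])\in\Z$, the local
system descends to $X=T(1,n)/\C^\times$ and to each $Y_\tau/S^1$. By the
Leray-Hirsch theorem, passing to these quotients divides the graded
characters by $1+t$. Putting $t=-1$, we are reduced to an identity of
equivariant Euler characteristics:
\begin{equation}\label{eulereqn}
\chi(X,\CalL_\omega)=\sum_\tau(-1)^{n-|\tau|}[A_\tau]\,
\chi_c(Y_\tau/S^1,\CalL_\omega).
\end{equation}
Here only the $g$-stable $\tau$ contribute to the trace of $g\in G$.

Stratify each $Y_\tau$ according to the partition $\rho$ which records the
equalities among the coordinates. On the right of \eqref{eulereqn}, the
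stratum of $\rho$ is multiplied by the Euler characteristic of
$\bigoplus_{\tau\text{ refining }\rho}A_\tau$. This is the Orlik-Solomon
algebra of the diagonals within the blocks of $\rho$. Unless $\rho$ is
discrete, multiplication by the sum of its generators is an equivariant exact
differential on it. So \eqref{eulereqn} is equivalent to
\begin{equation}\label{eulertwoeqn}
\chi(X,\CalL_\omega)=\chi_c(Y^\circ/S^1,\CalL_\omega),\qquad
Y^\circ:=T(1,n)\cap(S^1)^n.
\end{equation}

Both sides of \eqref{eulertwoeqn} make sense for every $G$-invariant form
with the given value $s=\sigma([n])$. They are virtual characters which vary
continuously, as one sees on finite equivariant cochain complexes, so they
are constant on this affine space of forms. We may thus assume that
$\omega=\frac sn\sum_i\omega_i$. Then each $Y_\tau$ is a torus. Its twisted
cohomology is $\bigwedge^\bullet\C^\tau$ if $\tau$ is balanced, and zero
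otherwise. In this case the theorem is \cite[Corollary 4.13]{hen}, and it
implies \eqref{eulereqn} and hence \eqref{eulertwoeqn}.
\end{proof}

Consider triples $(w,Y',S)$ of the following kind. The element $w$ lies in
$S_n$ and has cycle partition $\tau$. The partition $\pi$ attached to $\tau$
in the proof above is balanced, $Y'$ is a component of $Y_\tau$, and $S$ is a
set of blocks of $\pi$. The degree of the triple is $n-|\pi|+|S|$. The group
$G$ permutes the triples, acting on $w$ by conjugation.

\begin{corollary}\label{indcor}
If $\omega$ is tame, then
\[ H^p(T(1,n),\CalL_\omega)\cong\bigoplus_x\Ind_{G_x}^G(\chi_x), \]
where $x$ runs over representatives of the $G$-orbits of triples of degree
$p$, $G_x$ is the stabilizer of $x$, and $\chi_x$ is a one-dimensional
character. For arbitrary $\omega$ satisfying the assumptions of this section,
the right-hand side embeds in the left-hand side.
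\end{corollary}
\begin{proof}
Lehrer and Solomon \cite[(3.9) and (4.5)]{ls} showed that $\bigoplus_\tau
A_\tau$ is a direct sum of lines indexed by the elements $w\in S_n$ and
permuted according to conjugation. The line of $w$ lies in $A_\tau$ for the
cycle partition $\tau$ of $w$. We saw above that
$H_c^\bullet(Y',\CalL_\omega)$ is a tensor product, over the blocks of $\pi$,
of two-dimensional spaces living in two consecutive degrees. It is thus
canonically a sum of lines indexed by the set $S$ of factors taken in the
higher degree. So $R^\bullet(\omega)$ is a sum of lines indexed by the
triples and permuted by $G$. We let $\chi_x$ be the character of $G_x$ on the
line of $x$, and the first statement follows from Theorem \ref{repthm}.

For the second statement use the $G$-invariant deformation
\eqref{deformeqn}. The character of $R^p(\omega(u))$ is constant for small
$u$, and multiplicities in $H^p(\omega(u))$ are upper semicontinuous.
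\end{proof}

\begin{example}
Let $\omega=a\sum\omega_i+b\sum\omega_{i,j}$ be tame, with $b\notin\Z$ and
$s=na+\binom n2b\in\Z$. Only the discrete partition contributes to
$R^\bullet(\omega)$. The group $S_n$ permutes the $(n-1)!$ components of
$Y^\circ$ transitively, and the stabilizer is a cyclic group $\mu_n$
generated by an $n$-cycle. This group rotates a regular $n$-gon, and local
sections of $\CalL_\omega$ are homogeneous of degree $-s$. Hence
\[ H^{n-1}(\omega)\cong H^n(\omega)\cong
\varepsilon_n\otimes\Ind_{\mu_n}^{S_n}(\psi_n^s), \]
where $\psi_n$ is a faithful character of $\mu_n$ and $\varepsilon_n$ is the
sign character. All other cohomology groups vanish.
\end{example}

\section{Local systems which are not tame}
We first show that condition (A) cannot be weakened if it is to apply to all
$a_i$ and all subsets of the points.

\begin{proposition}\label{sharpprop}
Fix the coefficients $a_{i,j}$. Condition \textup{(A)} holds if and only if,
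for every nonempty $I\subseteq[n]$ and every choice of the $a_i$, the
cohomology of $\CalL_{\omega|_I}$ on $T(1,I)$ has Poincar\'e polynomial
$P_{\omega|_I}(t)$.
\end{proposition}
\begin{proof}
Condition (A) passes to subsets, so one direction follows from Corollary
\ref{poincarecor}. Conversely, let $I$ be a minimal set violating (A), and
take all $a_i=0$. By minimality, the only balanced partition of $I$ is
$\{I\}$. So $P_{\omega|_I}(t)$ has no terms of degree less than $|I|-1$.

The local system extends to the configuration space $M(I)$ of distinct points
of $\C$ labelled by $I$. Translating configurations far to the right shows
that the inclusion $T(1,I)\subset M(I)$ has a section up to homotopy. Hence
restriction from $M(I)$ is injective on cohomology. Now
$M(I)\cong\C\times\C^\times\times M_{0,|I|+1}$, and the local system comes
from the last factor because $\delta(I)\in\Z$. That factor is affine of
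dimension $|I|-2$ and has Euler characteristic $\pm(|I|-2)!$. So there is
nonzero cohomology in some degree at most $|I|-2$.
\end{proof}

One might still hope for a more elaborate rule in terms of the integral
sums. The next result excludes this. Its first local system is of the
$\mathfrak{sl}_2$ type for which Cohen and Varchenko \cite{cv} found
cohomology below the top degree. We give a direct argument.

\begin{theorem}\label{counterthm}
Let $n\geq5$, and put
\[ \eta=\sum_{i<j\leq4}\omega_{i,j}-\sum_{i\leq4}(\omega_i+\omega_{i,5})
+2\omega_5,\qquad
\omega=\tfrac17\eta,\qquad
\omega'=\omega+\tfrac13\sum_{i\leq4}(\omega_i-\omega_5). \]
The forms $\omega$ and $\omega'$ have the same numbers $\delta(I)$, and the
same sets $J$ with $\sigma(J)\in\Z$. However, $H^3(\omega)\neq0$, whereas
$H^3(\omega')=0$. The Poincar\'e polynomial of $\omega'$ is
$P_{\omega'}(t)=P_\omega(t)$.
\end{theorem}
\begin{proof}
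For $n>5$ the local systems are pulled back from $T(1,5)$. By the
Leray-Hirsch theorem, their Poincar\'e polynomials are multiplied by
$\prod_{i=6}^n(1+it)$. The same is true of \eqref{poincareeqn}. So we may
assume that $n=5$, in which case $P_\omega(t)=24t^4(1+t)$.

Let $c=(\frac13,\frac13,\frac13,\frac13,-\frac43)$, so that
$\omega'=\omega+\lambda_c$. For $J\subseteq[5]$ with $|J\cap[4]|=m$, the
value of $\sigma(J)$ for $\eta$ and the value of $c(J)$ are as follows.
\[ \begin{array}{|c|c|c|}
\hline
&\sigma(J)\text{ for }\eta&c(J)\\ \hline
5\notin J&m(m-3)/2&m/3\\ \hline
5\in J&(m-1)(m-4)/2&(m-4)/3\\ \hline
\end{array} \]
The middle entry lies between $-1$ and $2$, and it vanishes exactly when
$c(J)\in\Z$. So these are the sets with $\sigma(J)\in\Z$, both for $\omega$
and for $\omega'$. Also $|\delta(I)|\leq\frac67$ for both forms. It follows
that $\omega$ satisfies the hypothesis of Theorem \ref{esvthm}, and that
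$\omega'$ is $c$-nonresonant. Hence $H^\bullet(\omega)$ and
$H^\bullet(\omega')$ are the cohomologies of $\ell_\eta$ on $A^\bullet$ and
on $M_c^\bullet$ respectively.

\smallskip\noindent
\emph{The form $\omega$.} Put $y_i=z_i/z_5$ for $i\leq4$. Then
$\eta=d\log\Phi$, where $\Phi=\prod_{i<j}(y_i-y_j)/\prod_iy_i(y_i-1)$. Let
$s_m$ denote the $m$th elementary symmetric polynomial. Write $\hat y_i$ for
the list of variables with $y_i$ omitted, and similarly $\hat y_{ij}$. For
$m=1,2$ define
\[ \xi_m:=\sum_{i=1}^4(-1)^{i-1}s_m(\hat y_i)
\bigwedge_{j\neq i}\frac{dy_j}{y_j(y_j-1)}. \]
These forms lie in $A^3$, since $s_m$ has degree at most one in each
variable. They transform by the sign character of $S_4$. We have
$\eta\wedge\xi_m=L_m\bigwedge_j dy_j/(y_j(y_j-1))$. Combining the two terms
with denominator $y_i-y_j$, we find
\[ L_m=\sum_{i<j}\bigl((y_i+y_j-1)s_m(\hat y_{ij})
+y_iy_js_{m-1}(\hat y_{ij})\bigr)-\sum_i(2y_i-1)s_m(\hat y_i). \]
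Thus
\[ L_1=(5s_2-3s_1)-(4s_2-3s_1)=s_2,\qquad
L_2=(6s_3-s_2)-(6s_3-2s_2)=s_2. \]
So $\xi_2-\xi_1$ is a nonzero cocycle.

Since $\eta$ is $S_4$-invariant, this cocycle cannot be a coboundary unless
$A^2$ contains the sign character. But a product of two generators is either
fixed by a transposition in $S_4$, or is of the form
$\omega_{i,j}\wedge\omega_{j,k}$ with $i,j,k\leq4$ distinct. In the latter
case its sum over the cyclic permutations of $i,j,k$ is zero, by Arnold's
relation. In both cases skew-symmetrization kills it. Hence
$H^3(\omega)\neq0$.

\smallskip\noindent
\emph{The form $\omega'$.} Apart from $\{[5]\}$, the $c$-integral partitions
have the two blocks $\{k,5\}$ and $J_k=[4]\setminus\{k\}$, for some
$k\leq4$. So $M_c^p=0$ for $p<3$, and $M_c^3$ is spanned by eight forests.
Write $J_k=\{i<j<l\}$. On the slice $z_5=1$, an element of $M_c^3$ becomes
\[ \xi=\sum_{k=1}^4\pm\frac{f_k}{z_k-1}\,
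(\omega_i-\omega_l)\wedge(\omega_j-\omega_l)\wedge\omega_k, \]
where
\[ f_k=\frac{u_kz_j}{(z_j-z_i)(z_j-z_l)}+\frac{v_kz_l}{(z_l-z_i)(z_l-z_j)}. \]
Up to sign, the constants $u_k,v_k$ are the eight coordinates of the element.
On this slice, the contraction of $\eta$ with
$\sum_{p\in J_k}z_p\,\partial/\partial z_p$ is
\[ \sum_{p\in J_k}\Bigl(\frac{z_p}{z_p-z_k}-\frac{z_p}{z_p-1}\Bigr)
=\sum_{p\in J_k}\frac{z_p(z_k-1)}{(z_p-z_k)(z_p-1)}. \]
With suitable choices of the signs, the equation $\eta\wedge\xi=0$ therefore
reads
\[ \sum_{p=1}^4\frac{z_pg_p}{z_p-1}=0,\qquad\text{where }
g_p:=\sum_{k\neq p}\frac{f_k}{z_p-z_k}. \]
All $g_p$ are homogeneous of degree $-2$. Rescaling the variables gives
$\sum_pz_pg_p/(z_p-t)=0$ identically in $t$, so every $g_p$ is zero.

Now put $z_p=0$ in $g_p$. Each $f_k$ becomes a constant divided by the
difference of the two variables other than $z_p$ and $z_k$. Only the $k$th
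term can then have a pole along $z_k=0$. Hence $f_k$ vanishes on $z_p=0$ for
every $p\in J_k$. Taking $p=l$ gives $u_k=0$, and taking $p=j$ gives $v_k=0$.

Thus $H^p(\omega')=0$ for $p\leq3$. Finally, $T(1,5)\cong X\times\C^\times$,
where $X$ is affine of dimension $4$ with Euler characteristic $24$, and the
local system comes from $X$. So the Poincar\'e polynomial of $\omega'$ is
$24t^4(1+t)$.
\end{proof}

\section{The module structure}
By Theorem \ref{comparisonthm}, $M_c^\bullet$ is the cohomology of
$\CalL_{\lambda_c}$ as a module over $A:=A^\bullet\cong H^\bullet(T(1,n),\C)$.
This is the module about which Henderson asks after
\cite[Corollary 4.10]{hen}. A finite-dimensional graded $A$-module $N$ is
called \textbf{$p$-linear} if $\Tor_k^A(\C,N)$ is concentrated in degree
$p+k$ for all $k$. We write $N(-1)$ for $N$ with its degrees raised by one.

Let $A'\subset A$ be the Orlik-Solomon algebra of $T(1,\{2,\dots,n\})$. By
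the standard basis of $A$, it is a free $A'$-module on $1$ and the $n$ forms
$\omega_1$ and $\omega_{1,j}-\omega_j$, $j\geq2$.

\begin{lemma}\label{linearlemma}
If an $A$-module $N$ is $p$-linear over $A'$, then it is $p$-linear over $A$.
\end{lemma}
\begin{proof}
Consider the exact sequence $0\to N_1\to A\otimes_{A'}N\to N\to0$. The middle
term is $p$-linear, because $A$ is free over $A'$. By graded commutativity,
$N_1\cong N(-1)^{\oplus n}$ as an $A'$-module, so $N_1$ is $(p+1)$-linear
over $A'$. In the long exact sequence, $\Tor_k^A(\C,N)$ lies between
$\Tor_k^A(\C,A\otimes_{A'}N)$ and $\Tor_{k-1}^A(\C,N_1)$. The claim follows
by induction on $k$, for all $N$ and $p$ at once.
\end{proof}

\begin{theorem}\label{resthm}
Let $\frac sr$ be a fraction in lowest terms, with $r>0$ and $r\mid n$. The
$A$-module $H^\bullet(T(1,n),\CalL_{\frac sr\sum\omega_i})$ is
$(n-n/r)$-linear. The ranks $b_k$ of the terms of its minimal free resolution
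are given by
\[ \sum_{k\geq0}b_kt^k=\prod_{1\leq i\leq n,\ r\nmid i-1}\frac{i-1}{1-it}. \]
\end{theorem}
\begin{proof}
We prove more, by induction on $n$ and without assuming that $r\mid n$.
Suppose that $c([n])\in\Z$, and that all but at most one of the $c_i$ are
congruent to $\frac sr$ modulo $\Z$. We claim that $M_c^\bullet$ is
$(n-\lceil n/r\rceil)$-linear, with Hilbert series
\begin{equation}\label{hilberteqn}
\prod_{i\leq n,\ r\mid i-1}(1+it)\prod_{i\leq n,\ r\nmid i-1}(i-1)t.
\end{equation}
For $n=1$ the module is free of rank one, as required.

Let $n>1$. By Proposition \ref{sectionsprop} we may permute the coordinates
so that $c_i\equiv\frac sr$ for $i\geq2$. Then $c_1\in\Z$ if and only if
$r\mid n-1$. In a rectified forest $F$, the vertex $1$ is either an isolated
root or a leaf. Let $F'$ be the forest obtained by deleting it. If $1\to j$,
then
\[ \gamma(F)=(z_1/z_j)^{-\lceil c_1\rceil}(\omega_{1,j}-\omega_j)
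\wedge\gamma(F'). \]
Here $\gamma(F')$ is formed using the vector $c^{(j)}$, obtained from
$c'=(c_2,\dots,c_n)$ by adding $c_1$ to $c_j$.

If $c_1\notin\Z$, then $1$ cannot be a root. So
\[ M_c^\bullet\cong\bigoplus_{j=2}^nM_{c^{(j)}}^\bullet(-1) \]
as $A'$-modules. Each $c^{(j)}$ satisfies our hypothesis, and
$\lceil n/r\rceil=\lceil(n-1)/r\rceil$. The claim follows from the induction
hypothesis and Lemma \ref{linearlemma}.

If $c_1\in\Z$, then the form $\gamma(F')$ for $c^{(j)}$ is $z_j^{-c_1}$ times
the corresponding form for $c'$. Including the forests in which $1$ is a
root, we see that multiplication by $z_1^{-c_1}$ gives an isomorphism
$A\otimes_{A'}M_{c'}^\bullet\cong M_c^\bullet$. Now
$\lceil n/r\rceil=\lceil(n-1)/r\rceil+1$, and the claim follows again.

Finally, the Hilbert series of $A$ is $\prod_{i=1}^n(1+it)$. By linearity,
the quotient of \eqref{hilberteqn} by this series is
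$t^{n-n/r}\sum_kb_k(-t)^k$, which gives the formula.
\end{proof}

\begin{example}
For $n=4$ and $\frac sr=\frac12$, the module has three generators in degree
$2$. The ranks in its minimal resolution are the coefficients of
\[ \frac{3}{(1-2t)(1-4t)}=3+18t+84t^2+\cdots. \]
\end{example}

\end{document}
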